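# Gauge-Higgs unification with a family symmetry that fixes the weak mixing angle

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which simple groups can unify electroweak, family and Higgs interactions with a realistic weak mixing angle. The family group is $SO(3)_F$ or $SU(3)_F$, and the Higgs doublets form a family triplet. If the family symmetry fixes the hypercharge generator, then a tree-level value $\sin^2\theta_W<1/3$ must equal $1/4$, apart from two embeddings in $E_8$. If the orbifold leaves exactly $n$ Higgs doublets, then $\sin^2\theta_W\ge 1/(n+1)$, with equality only for $Sp(2n+2)$. Three families therefore single out $Sp(8)$ and $\sin^2\theta_W=1/4$.

We construct an $Sp(8)$ model with a nonunitary parallel transporter and calculate its gauge boson mass matrix exactly. The family gauge bosons are exponentially heavy, no extra light $U(1)$ remains, and $m_W^2/m_Z^2=3/4$ up to an exponentially small term. Gauge invariant Yukawa couplings accommodate arbitrary quark masses and an arbitrary CKM matrix. For the earlier $SU(7)$ model we show that $\sin^2\theta_W=7/8$ and that its quark mixing conserves CP for all parameters.

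## 1 Introduction

In Gauge-Higgs unification the Higgs field is an extra-dimensional component of a gauge field [1]. A simple bulk group then relates the two electroweak couplings, so the weak mixing angle becomes a test of the model. It is natural to ask whether the same group can also contain a gauged family symmetry.

Olschewsky [2] proposed such a model, based on $SU(7)\supset SU(2)_L\times U(1)_Y\times SO(3)_F$. It has three Higgs doublets. A nonunitary parallel transporter (PT) gives exponentially large masses to the family gauge bosons, which suppresses flavour-changing neutral currents (FCNC). The model has two defects. Its weak mixing angle, quoted as $\sin^2\theta_W=1/8$, is far from the measured $0.231$. Moreover, the solution found for the quark sector has too small a Cabibbo angle and no CP violation. Whether other parameters cure this was left open.

The value $1/4$ is much more attractive, because standard model running reaches it at about 4 TeV [3]. In Gauge-Higgs unification it has been obtained without a family symmetry, from $G_2$ [1,4] and from $Sp(6)$ and $SU(4)$ [5,6,7]. The group $G_2$ is too small to contain a family group. The $Sp(6)$ and $SU(4)$ models retain a second $U(1)$, and their hypercharge is one choice in a two-dimensional torus. For example, [7] finds $\sin^2\theta_W=1/[4(6q^2-8q+3)]$ and then selects $q$.

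General surveys have given negative results [8,9]. They take $SU(2)_L$ to be a root subgroup and break the symmetry by orbifolding alone. In [9] quarks must also fit into bulk representations. Other constructions add a separate $U(1)$ with an adjustable coupling [10], or keep the family group as a separate factor [11].

In this paper we show that the family symmetry itself can force the value $1/4$. Our classification covers all simple Lie algebras and all embeddings, regular or not. It leads to an $Sp(8)$ model which keeps the three doublets and the exponential masses of [2] and removes both defects. Like [2], the model uses Dirichlet boundary conditions and boundary fermions, so it does not conflict with [8,9].

Several ingredients are known. The coset $Sp(2n+2)/(Sp(2)\times Sp(2n))$ was proposed for $n$ composite Higgs doublets with custodial symmetry in [12], where the electroweak couplings are free. The counting that gives $1/4$ from four $SU(2)$ factors goes back to [13]. Symplectic unification of weak and family symmetries, with elementary Higgs fields, appears in [14]. To our knowledge the classification, the bound $1/(n+1)$ and the $Sp(8)$ model are new.

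Chapter 2 contains the group theory. In chapter 3 we construct the model and calculate its gauge boson masses, and chapter 4 treats the quarks. Chapter 5 summarises the results and their limits. The exceptional algebras are treated in appendix A.

## 2 Family symmetry and the weak mixing angle

In this chapter $\mathfrak g$ is a compact simple Lie algebra with invariant form $(\,,)$. Generators are written as Hermitian matrices, and $Sp(2N)$ consists of $2N\times 2N$ matrices. As in [2], colour is a separate factor and we work at tree level without boundary kinetic terms.

### 2.1 Rigid embeddings

There is one bulk coupling, so $g_2^{-2}\propto(T_3,T_3)$ and $g_Y^{-2}\propto(Y,Y)$ with the same constant. Hence

$$\cot^2\theta_W=\frac{(Y,Y)}{(T_3,T_3)}, \tag{1}$$

provided that $Y$ is normalised to give the Higgs doublets the charge $1/2$.

**Definition 1.** Let $\mathfrak f$ be $\mathfrak{so}(3)$ or $\mathfrak{su}(3)$, and put $\mathfrak s=\mathfrak{su}(2)_L\oplus\mathfrak f$. A *family embedding* is a subalgebra $\mathfrak s\oplus\mathfrak u(1)_Y\subset\mathfrak g$ such that $\mathfrak g_{\mathbb C}$ contains a Higgs multiplet $(\mathbf 2,\mathbf 3)_{1/2}$. It is *rigid* if the centraliser of $\mathfrak s$ in $\mathfrak g$ has rank one.

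In a rigid embedding, $\mathfrak s$ fixes $Y$ up to conjugation and scale, and the Higgs multiplet fixes the scale. Only in this case is (1) a prediction.

**Lemma 1.** If a family embedding is not rigid, then every smaller positive value of $\sin^2\theta_W$ occurs with the same $\mathfrak s$.

*Proof.* Let $\mathfrak t\ni Y$ be a maximal torus of the centraliser. Some copy of $(\mathbf 2,\mathbf 3)_{1/2}$ has a definite weight $\lambda$ under $\mathfrak t$. Since $\dim\mathfrak t\ge2$, there is a nonzero $X\in\mathfrak t$ with $\lambda(X)=0$. Every $Y+tX$ is then an admissible hypercharge, and its norm is continuous and unbounded in $t$. ∎

**Example (the $SU(7)$ model).** In [2] one has $T_3=\frac12\sigma_3\otimes 1_3$ on the first six components, and the hypercharge is taken to be $\frac12\mathrm{diag}(1_6,-6)$. But hypercharge acts on $A_y$ by the commutator, so this matrix gives the doublets the charge $\frac12+3=\frac72$. The generator for which $T_3+Y$ stays unbroken is $Y=\frac1{14}\mathrm{diag}(1_6,-6)$. From $\mathrm{tr}\,Y^2=3/14$ and $\mathrm{tr}\,T_3^2=3/2$ we get $\sin^2\theta_W=7/8$, rather than $1/8$.

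### 2.2 Classification

**Theorem 1.** Consider a rigid family embedding with $\sin^2\theta_W<1/3$. Then

$$\sin^2\theta_W=\tfrac14 ,$$

except for two embeddings in $E_8$ with $\mathfrak f=\mathfrak{so}(3)$, which give $1/8$ and $1/16$.

For $\mathfrak f=\mathfrak{so}(3)$, the value $1/4$ is given by exactly the following embeddings, up to automorphisms:

1. $\mathfrak g=\mathfrak{sp}(2N)$, with defining representation
$$(\mathbf 2,\mathbf 1)_0+(\mathbf 1,\mathbf 3)_{1/2}+(\mathbf 1,\mathbf 3)_{-1/2}+\textstyle\sum_i(\mathbf 1,b_i)_0 ,$$
where the $b_i$ are distinct even numbers and the last sum may be empty;
2. one embedding in each of $F_4$, $E_6$, $E_7$ and $E_8$, listed in appendix A.

*Proof.* The hypothesis is $\cot^2\theta_W>2$. Here we treat the classical algebras, evaluating (1) in the defining representation $V$. On a multiplet of isospin dimension $a$, the mean of $T_3^2$ is $(a^2-1)/12$. This is at least $1/4$ for $a\ge2$.

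Let $\mathfrak g=\mathfrak{su}(N)$. Rigidity means that $V$ has two irreducible summands under $\mathfrak s$, of dimensions $n_1$ and $n_2$. Their hypercharges differ by $1/2$, so

$$\mathrm{tr}\,Y^2=\frac{n_1n_2}{4(n_1+n_2)}<\frac{\min(n_1,n_2)}4 .$$

One summand carries isospin, so $\mathrm{tr}\,T_3^2\ge\min(n_1,n_2)/4$. Thus $\cot^2\theta_W<1$, and this case is excluded.

Let $\mathfrak g$ be orthogonal or symplectic. Rigidity is equivalent to

$$V=W_y\oplus W^*_{-y}\oplus V'_0 ,$$

where $W$ is irreducible and $V'$ is a sum of inequivalent self-dual irreducibles of the same type as $V$. Indeed, any further splitting or multiplicity would supply a second generator commuting with $\mathfrak s$ and $Y$.

The adjoint representation is $\Lambda^2V$ or $S^2V$. Since $W\otimes W$ has integer isospin, the Higgs multiplet lies in $W\otimes V'$ or its conjugate. We may therefore take $y=1/2$, and then $\mathrm{tr}\,Y^2=\frac12\dim W$. If $W$ carried isospin, we would have $\mathrm{tr}\,T_3^2\ge\mathrm{tr}\,Y^2$. Hence $W=(\mathbf 1,r)$, and $V'$ contains some $(\mathbf 2,r')$ with $r\subset\mathbf 3\otimes r'$. This gives

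$$\cot^2\theta_W\le\frac{\dim r}{\dim r'} .$$

For $\mathfrak{so}(3)$ we have $\dim r\le\dim r'+2$. For $\mathfrak{su}(3)$, the self-dual $r'$ has Dynkin labels $(p,p)$, and the largest summand of $\mathbf 3\otimes r'$ is $(p+1,p)$. The ratio is then at most $(p+2)(2p+3)/[2(p+1)^2]$, which is at most $15/8$ for $p\ge1$. In both cases $\cot^2\theta_W>2$ forces $r'=\mathbf 1$ and $r=\mathbf 3$.

The representation $(\mathbf 2,\mathbf 1)$ is symplectic, and hence so is $\mathfrak g$. A further summand with isospin would give $\mathrm{tr}\,T_3^2\ge1$ and $\cot^2\theta_W\le3/2$. So the other summands of $V'$ are inequivalent symplectic isosinglets. These are the even-dimensional representations of $\mathfrak{so}(3)$, while $\mathfrak{su}(3)$ has none. Finally $\mathrm{tr}\,Y^2=3/2$ and $\mathrm{tr}\,T_3^2=1/2$, so $\cot^2\theta_W=3$.

Appendix A completes the proof for the exceptional algebras. ∎

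Remarks: i) The theorem assumes nothing about the compactification. ii) For rigid family embeddings, $1/4$ is the only possible value in the interval $(1/8,1/3)$.

### 2.3 Orbifold breaking and the number of Higgs doublets

An orbifold parity splits $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ into even and odd parts, and the Wilson line takes its values in $\mathfrak g_1$. The next result needs no family symmetry.

**Theorem 2.** Suppose that $\mathfrak{su}(2)_L\oplus\mathfrak u(1)_Y\subset\mathfrak g_0$, and that $\mathfrak g_1$ consists of exactly $n\ge1$ Higgs doublets of hypercharge $1/2$, so that $\dim\mathfrak g_1=4n$. Then

$$\sin^2\theta_W\ge\frac1{n+1}.$$

Equality holds if and only if $\mathfrak g=\mathfrak{sp}(2n+2)$ and $\mathfrak g_0=\mathfrak{su}(2)_L\oplus\mathfrak{sp}(2n)$.

*Proof.* The space $\mathfrak g_1+[\mathfrak g_1,\mathfrak g_1]$ is an ideal, so $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$. The kernel of the action of $\mathfrak g_0$ on $\mathfrak g_1$ is also an ideal, so this action is faithful.

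It follows that $\mathfrak g_{0\mathbb C}$ contains only isosinglets and isotriplets, with $Y=0,\pm1$. Its $Y=1$ part is a quotient of

$$\Lambda^2(\mathbf 2\otimes\mathbb C^n)=(\mathbf 1\otimes S^2\mathbb C^n)\oplus(\mathbf 3\otimes\Lambda^2\mathbb C^n).$$

Let this part contain $u$ singlets and $t_1$ triplets. Then $2u\le n(n+1)$, and $t_1=0$ if $n=1$. Let $t_0\ge1$ be the number of triplets with $Y=0$. In the adjoint representation,

$$\mathrm{Tr}\,Y^2=n+2u+6t_1,\qquad \mathrm{Tr}\,T_3^2=n+2t_0+4t_1 .$$

Therefore

$$n\,\mathrm{Tr}\,T_3^2-\mathrm{Tr}\,Y^2=[n(n+1)-2u]+2n(t_0-1)+(4n-6)t_1\ \ge 0, \tag{2}$$

which is the bound.

Equality requires $t_0=1$, $t_1=0$ and $2u=n(n+1)$. Then $\mathfrak g_0=\mathfrak{su}(2)_L\oplus\mathfrak k$. Here $\mathfrak k$ lies in the centraliser of $\mathfrak{su}(2)_L$ in $\mathfrak{so}(\mathfrak g_1)$, which is $\mathfrak{sp}(2n)$. The $Y=\pm1$ parts of $\mathfrak{sp}(2n)_{\mathbb C}$ have dimension $n(n+1)/2$, so both lie in $\mathfrak k_{\mathbb C}$. They generate the whole algebra, and hence $\mathfrak k=\mathfrak{sp}(2n)$. In Cartan's list of symmetric pairs [15], the only pair with this $\mathfrak g_0$ and $\dim\mathfrak g_1=4n$ has $\mathfrak g=\mathfrak{sp}(2n+2)$.

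Conversely, for this pair the defining representation is $\mathbf 2_0+n\,\mathbf 1_{1/2}+n\,\mathbf 1_{-1/2}$, and (1) gives $\cot^2\theta_W=n$. ∎

## 3 $Sp(8)$ unified model

In this chapter we identify the bulk group, construct the model and calculate its gauge boson masses.

### 3.1 Introduction: Why $Sp(8)$?

We keep the structure of [2]: the orbifold should leave one family triplet of Higgs doublets and nothing else.

**Corollary 1.** Consider a family embedding inside $\mathfrak g_0$ for which $\mathfrak g_1$ is exactly $(\mathbf 2,\mathbf 3)_{1/2}$ and its conjugate. If $\sin^2\theta_W<1/3$, then $\mathfrak g=\mathfrak{sp}(8)$ and $\sin^2\theta_W=1/4$.

*Proof.* The centraliser of $\mathfrak s\oplus\mathfrak u(1)_Y$ lies in $\mathfrak g_0$ and acts faithfully on the irreducible Higgs multiplet. By Schur's lemma it is one-dimensional, so the embedding is rigid. Theorem 1 gives $\sin^2\theta_W\le1/4$, and Theorem 2 with $n=3$ gives the claim. ∎

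### 3.2 Embedding of $SU(2)_L\times U(1)_Y\times SO(3)_F$ in $Sp(8)$

Write $\mathbb C^8=D\oplus W_+\oplus W_-$, with bases $d_1,d_2$ and $e_i^\pm$ for $i=1,2,3$. The symplectic form is given by $\omega(d_1,d_2)=1$ and $\omega(e_i^+,e_j^-)=\delta_{ij}$. The generators and the parity are

$$T_a=\mathrm{diag}(\tfrac12\sigma_a,0,0),\qquad Y=\mathrm{diag}(0,\tfrac12,-\tfrac12),$$
$$F(L)=\mathrm{diag}(0,L,-L^t),\qquad P=\mathrm{diag}(-1,1,1).$$

The family generators are the $F(L)$ with $L_{bc}=-ix_a\epsilon_{abc}$ and $x\in\mathbb R^3$.

The parity breaks $Sp(8)$ to $SU(2)_L\times Sp(6)$, and the odd part is $(\mathbf 2,\mathbf 3)_{\pm1/2}$. As in [2], Dirichlet conditions reduce the group on each boundary further, to

$$G_B=SU(2)_L\times U(1)_Y\times SO(3)_F .$$

The centraliser of $SU(2)_L\times SO(3)_F$ in $Sp(8)$ is a custodial $SU(2)_R$, whose third generator is $Y$. In the $\mathbf 8$ there is one $SU(2)_R$ doublet for each family, but only one $SU(2)_L$ doublet. This is the origin of $g_2^2=3g_Y^2$.

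### 3.3 Matter fields and anomalies

We use the representations of [2]. The doublets $q_L$ and $l_L$ are family triplets, and the right-handed fermions are family singlets.

Unlike [2], we place all fermions on the $L$-boundary. The standard model anomalies then cancel on that boundary. The $SO(3)_F^2U(1)_Y$ anomaly is proportional to $6\cdot\frac16-2\cdot\frac12=0$, and $SO(3)_F$ has no cubic anomaly.

### 3.4 The minimum of the Higgs potential

We use the bilayered lattice of [2]. Its two boundaries are joined by a PT $\Phi\in\mathbb R_+\,Sp(8,\mathbb C)$, which transforms as $\Phi\to g_L\Phi g_R^\dagger$ with $g_{L,R}\in G_B$. The Lagrangian is

$$\mathcal L=-\frac1{2g^2}\sum_{i=L,R}\mathrm{tr}\,F^i_{\mu\nu}F^{i\mu\nu}+\mathrm{tr}\,(D_\mu\Phi)^\dagger D^\mu\Phi-V(\Phi),$$

where $D_\mu\Phi=\partial_\mu\Phi+i(X^L_\mu\Phi-\Phi X^R_\mu)$.

As in [2], the minimum of $V$ is an input. To describe it, regroup $\mathbb C^8=V_1\oplus V_2\oplus V_3$. Here $V_i$ is spanned by $e_i^\pm$ for $i=1,2$, and $V_3$ is spanned by $d_1,d_2,e_3^+,e_3^-$. Put

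$$\Phi_0=e^{a_1\sigma_3}\oplus e^{a_2\sigma_3}\oplus U,\qquad U=\begin{pmatrix}c\,1_2&-s\,1_2\\ s\,1_2&c\,1_2\end{pmatrix},$$

with $s=\sin\theta$, $c=\cos\theta$ and $0<\theta<\pi/2$. We take

$$\Phi_{min}=\frac\rho{\sqrt2}\,\hat\Phi,\qquad\hat\Phi=O\Phi_0O^\dagger,\qquad O=\mathrm{diag}(1,o,o^*),\qquad g\rho=\frac1R . \tag{3}$$

The matrix $o\in U(3)$ orients the vacuum relative to $SO(3)_F$. Note that $O$ commutes with $T_a$, $Y$ and $P$.

The matrix $\hat\Phi$ has the form $e^{A_y}e^\eta e^{A_y}$ of [2], and it obeys the orbifold condition $P\hat\Phi^\dagger P=\hat\Phi$. The selfadjoint factor, with parameters $a_1$ and $a_2$, breaks the family group. The Wilson line $U$ breaks the electroweak group and commutes with $Q=T_3+Y$.

### 3.5 Calculation of gauge field masses

The mass term is $\frac12\rho^2M$, where

$$M=\|X^L\hat\Phi-\hat\Phi X^R\|^2,\qquad \|A\|^2=\mathrm{tr}\,A^\dagger A .$$

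By the orbifold condition, $M$ is symmetric under $X^L\leftrightarrow X^R$. Writing $X^{L,R}=X_+\pm X_-$, we therefore get $M=M_+(X_+)+M_-(X_-)$ with

$$M_+(X)=\|[X,\hat\Phi]\|^2,\qquad M_-(X)=\|\{X,\hat\Phi\}\|^2 .$$

The values of $m^2R^2$ are the eigenvalues of $M_\pm$ relative to the form $\mathcal N=4\,\mathrm{tr}X^2$.

Let $X=w_aT_a+bY+F(L)$. Conjugation by $O$ replaces $\hat\Phi$ by $\Phi_0$, and $L$ by $\ell=o^\dagger Lo$. The matrix $\ell$ is Hermitian, with eigenvalues $0,\pm|x|$. With $\beta_i=b+2\ell_{ii}$ we have

$$\mathcal N=2|w|^2+6b^2+16|x|^2=2|w|^2+2\sum_i\beta_i^2+16\sum_{i<j}|\ell_{ij}|^2 . \tag{4}$$

We now evaluate $X\Phi_0\mp\Phi_0X$ block by block. Put $A=\frac12w\cdot\sigma$, $B=\frac12\beta_3\sigma_3$ and $C_{ij}=\mathrm{diag}(\ell_{ij},-\ell_{ij}^*)$.

- On $V_3$ the commutator and the anticommutator are
$$\begin{pmatrix}0&s(B-A)\\ s(B-A)&0\end{pmatrix},\qquad\begin{pmatrix}2cA&-s(A+B)\\ s(A+B)&2cB\end{pmatrix}.$$
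- On $V_i$, for $i=1,2$, they are $0$ and $\beta_i\sigma_3e^{a_i\sigma_3}$.
- The block $(1,2)$ is $(e^{a_2\sigma_3}\mp e^{a_1\sigma_3})C_{12}$.
- The block $(i,3)$ is $\big(sC_{i3},\ (c\mp e^{a_i\sigma_3})C_{i3}\big)$.

The blocks $(2,1)$ and $(3,i)$ have the same norms as $(1,2)$ and $(i,3)$. Adding the squares gives

$$M_+=s^2\big[w_1^2+w_2^2+(w_3-\beta_3)^2\big]+8\sum_{i<j}\mu^+_{ij}|\ell_{ij}|^2, \tag{5}$$

$$\begin{aligned}M_-={}&2c^2(|w|^2+\beta_3^2)+s^2\big[w_1^2+w_2^2+(w_3+\beta_3)^2\big]\\&+2\sum_{i=1,2}\beta_i^2\cosh2a_i+8\sum_{i<j}\mu^-_{ij}|\ell_{ij}|^2,\end{aligned} \tag{6}$$

where

$$\mu^\pm_{12}=\cosh(a_1+a_2)\,[\cosh(a_1-a_2)\mp1],\qquad\mu^\pm_{i3}=\cosh a_i\,(\cosh a_i\mp c).$$

Define

$$\mu=\min_{i<j}\mu^+_{ij},\qquad\kappa=\min_{|x|=1}\sum_{i<j}|\ell_{ij}|^2\le1 .$$

Then $\mu^-_{ij}\ge\mu^+_{ij}\ge\mu$. The number $\kappa$ depends only on $o$, and it equals $1$ for real $o$.

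**Theorem 3.** Suppose $\kappa\mu\ge2$. Then the fourteen gauge bosons have the following masses.

1. The photon is massless, $m_W=s/(\sqrt2R)$, and
$$\frac34\le\frac{m_W^2}{m_Z^2}\le\frac34+\frac{11s^2}{8\kappa\mu}. \tag{7}$$
2. The other ten have $m\ge c/R$. At least six of them have $m^2\ge\kappa\mu/(2R^2)$.
3. If $o$ is real, then $m_W^2/m_Z^2=3/4$ exactly, and the six family gauge bosons have $m^2=\mu^\pm_{ij}/(2R^2)$.

*Proof.* By (4) and (5), the fields $w_1,w_2$ decouple and have $m^2R^2=s^2/2$. The direction $w_3=b$, $x=0$ is the photon.

On the neutral even fields orthogonal to the photon we have $w_3=-3b$. With $z=w_3-b$ and $u=z-2\ell_{33}$,

$$\mathcal N=\tfrac32z^2+16|x|^2,\qquad M_+\ge s^2u^2+8\kappa\mu|x|^2 .$$

The lowest eigenvalue on this four-dimensional space is $m_Z^2R^2$. Testing with $x=0$ gives $m_Z^2R^2\le2s^2/3$.

For the opposite bound, use $|\ell_{33}|\le|x|$ and the Cauchy–Schwarz inequality:

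$$z^2\le(|u|+2|x|)^2\le\Big(\frac1{s^2}+\frac1{2\kappa\mu}\Big)M_+ .$$

Also $16|x|^2\le2M_+/(\kappa\mu)$. Hence

$$\frac1{m_Z^2R^2}\le\frac3{2s^2}+\frac{11}{4\kappa\mu},$$

which proves (7).

On the three-dimensional subspace $w=b=0$ we have $M_\pm\ge\frac12\kappa\mu\,\mathcal N$. By the min-max principle, each of the two sectors has three eigenvalues of at least $\kappa\mu/2\ge1$. Together with $\gamma$, $W^\pm$ and $Z$, this accounts for the even sector. In the odd sector, a termwise comparison of (6) with (4), using $\mu^-_{ij}\ge2$, gives $M_-\ge c^2\mathcal N$.

If $o$ is real, then $\ell$ is antisymmetric and $\ell_{ii}=0$. The three fields $\ell_{ij}$ decouple, and part 3 can be read off from (4)–(6). ∎

### 3.6 Suppression of tree-level FCNC

The family currents $J_a$ couple to $x^L=x_++x_-$. From (5) and (6),

$$M\ge8\kappa\mu\,(|x_+|^2+|x_-|^2)\ge4\kappa\mu\,|x^L|^2 .$$

At zero momentum, the exchange of all gauge bosons gives an operator $-\frac12\mathcal C_{ab}J_aJ_b$. For a real vector $J$, the number $J^t\mathcal CJ$ is the maximum of $2x^L\!\cdot J-\rho^2M$. Therefore

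$$0\le\mathcal C\le\frac1{4\kappa\mu\rho^2}. \tag{8}$$

The electroweak currents are family universal. So (8) bounds the whole tree-level gauge contribution to neutral meson mixing.

**Example.** Let $E$ be the $3\times3$ matrix with all entries equal to $1$, and take

$$a_1=-a_2=a,\qquad o=1+\tfrac13(i-1)E . \tag{9}$$

The matrix $o$ is unitary because $E/3$ is a projector. With $n=(1,1,1)$ one finds $\ell_{ii}=\frac23(n\times x)_i$. Hence

$$\sum_{i<j}|\ell_{ij}|^2=|x|^2-\tfrac29|n\times x|^2,$$

and $\kappa=1/3$. For large $a$ we have $\mu\simeq e^{2a}/4$. At $a=13$ the six heavy bosons of Theorem 3 have $m>9\times10^4/R$, and the correction in (7) is below $10^{-9}$.

**Conclusion:** *The $Sp(8)$ model suppresses gauge FCNC exponentially, as the $SU(7)$ model does. Its only light gauge bosons are $\gamma$, $W^\pm$ and $Z$, and it has $\sin^2\theta_W=1/4$.*

## 4 Fermion masses and CKM mixing matrix

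In this chapter we first settle the question left open in [2]. We then construct the Yukawa couplings of the $Sp(8)$ model.

### 4.1 CP conservation in the $SU(7)$ model

In chapter 5 of [2] the up-type mass matrix is diagonal. The down-type sector is described by

$$\mathcal M=\begin{pmatrix}\mathrm{diag}(\tilde m_d,\tilde m_s,\tilde m_b)&iv\\ iv^t&m_x\end{pmatrix},\qquad v\in\mathbb R^3 ,$$

with real diagonal entries. It was suggested there that lowering $m_x$ could produce the CKM phase.

**Lemma 2.** For all values of the parameters, the mixing matrix obtained from $\mathcal M$ can be chosen real.

*Proof.* Let $\Delta=\mathrm{diag}(1,1,1,-i)$. The matrix $\Delta\mathcal M\Delta^{-1}$ is real. So the left singular vectors of $\mathcal M$ can be chosen as $\Delta^{-1}$ times real vectors. Their first three components, which form the mixing matrix, are real. ∎

### 4.2 Quark masses and mixing in the $Sp(8)$ model

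For a general field configuration put $\hat\Phi=\sqrt2\,\Phi/\rho$. Since $g_R$ commutes with $P$, both $\hat\Phi\hat\Phi^\dagger$ and $\hat\Phi P\hat\Phi^\dagger$ transform by conjugation with $g_L$.

Let $S$ be the block of $\hat\Phi\hat\Phi^\dagger$ on $W_-$. It is an electroweak singlet and a matrix in family space. Let $H$ be the block of $\hat\Phi P\hat\Phi^\dagger$ that maps $W_-$ to $D$. It is a $(\mathbf 2,\mathbf 3)_{1/2}$, and so are

$$H^{(m)}_{\alpha j}=(S^m)_{jk}H_{\alpha k},\qquad m=0,1,2 .$$

The following couplings are therefore gauge invariant:

$$\mathcal L_Y=y^d_{mr}\,\bar q_L^{\alpha j}H^{(m)}_{\alpha j}d_R^r+y^u_{mr}\,\bar q_L^{\alpha j}\epsilon_{\alpha\beta}H^{(m)*}_{\beta j}u_R^r+h.c. \tag{10}$$

Here $y^u$ and $y^d$ are complex $3\times3$ matrices with the dimension of a mass.

**Proposition 1.** Suppose that $a_1,a_2,0$ are distinct, and that the third column of $o^to$ has no zero entry. Then every pair of mass matrices $M^u,M^d$ arises from (10) for unique $y^u,y^d$. The fluctuation of the Wilson line angle $\theta$ has flavour diagonal couplings.

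*Proof.* At the minimum (3),

$$H_{\alpha j}=-\sin2\theta\;\delta_{\alpha2}\,h_j,\qquad h=oe_3,\qquad S=o^*\,\mathrm{diag}(e^{-2a_1},e^{-2a_2},1)\,o^t .$$

Let $K$ be the matrix with columns $h,Sh,S^2h$. Then

$$M^d=\sin2\theta\,Ky^d,\qquad M^u=\sin2\theta\,K^*y^u .$$

The components of $h$ in the eigenbasis $o^*e_i$ of $S$ are $(o^to)_{i3}$. In this basis, $K$ is the diagonal matrix of these numbers times the Vandermonde matrix of $e^{-2a_1},e^{-2a_2},1$. Hence $K$ is invertible.

Finally, $K$ does not depend on $\theta$. So $\partial M^{u,d}/\partial\theta$ is proportional to $M^{u,d}$. ∎

Remarks: i) The example (9) satisfies the hypotheses for $a\neq0$, because $o^to=1-\frac23E$. One vacuum thus realises both Theorem 3 and Proposition 1. ii) The same construction works for the leptons. A single PT serves gauge bosons, quarks and leptons, whereas [2] uses three.

## 5 Summary and outlook

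We have classified the rigid family embeddings with $\sin^2\theta_W<1/3$ according to their weak mixing angle. The only value near the measured one is $1/4$. If the orbifold leaves exactly one family triplet of Higgs doublets, this value occurs only for $Sp(8)$, and with fewer doublets it cannot occur at all. The resulting model compares with the $SU(7)$ model as follows.

| | $SU(7)$ [2] | $Sp(8)$ |
|---|---|---|
| Dimension of the group | 48 | 36 |
| Higgs multiplet | $(\mathbf 2,\mathbf 3)_{1/2}$ | $(\mathbf 2,\mathbf 3)_{1/2}$ |
| $\sin^2\theta_W$ | $7/8$ (quoted as $1/8$) | $1/4$ |
| Family gauge bosons | exponentially heavy | exponentially heavy |
| CKM phase | absent | arbitrary |
| Number of PTs | 3 | 1 |

Three problems remain open.

First, the Higgs potential has not been derived, here or in [2]. The vacuum (3) is assumed. The scalars other than $\theta$ must be taken heavy enough not to mediate FCNC, and we make no claim about the radiative stability of a small $\theta$.

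Second, Proposition 1 accommodates the observed masses and mixings but does not predict them.

Third, all results hold at tree level. A precise comparison with $0.231$ needs boundary kinetic terms and threshold corrections. In the bilayered model these include logarithms of the large mass ratios, which need not be small. Theorems 1 and 2 do not depend on that model, and they apply equally to other ways of breaking the family symmetry.

## Appendix A: Proof of Theorem 1 for the exceptional algebras

Let $\mathfrak l$ be the centraliser of $Y$. By rigidity its centre is $\mathbb RY$. Hence $\mathfrak l$ is obtained by deleting one node of the Dynkin diagram, and $Y$ is conjugate to a positive multiple of the corresponding fundamental coweight $\varpi$. Moreover $\mathfrak s\subset[\mathfrak l,\mathfrak l]$, and rigidity means that the projection of $\mathfrak s$ to each simple ideal of $\mathfrak l$ has zero centraliser there. For $G_2$ the algebra $[\mathfrak l,\mathfrak l]$ has rank one and cannot contain $\mathfrak s$.

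Let $\mathfrak g^{(k)}$ be the eigenspace of $\varpi$ with eigenvalue $k$. If the Higgs multiplet lies in $\mathfrak g^{(k)}$, then $Y=\varpi/2k$. Normalise long roots to squared length $2$. Then $(T_3,T_3)=j/2$, where the positive integer $j$ is the Dynkin index of $\mathfrak{su}(2)_L$. So (1) becomes

$$\cot^2\theta_W=\frac{|\varpi|^2}{2jk^2},$$

and the hypothesis reads

$$4jk^2<|\varpi|^2 . \tag{11}$$

In Bourbaki's numbering, the inverse Cartan matrices give these values of $|\varpi|^2$:

- $F_4$: $2,\,6,\,12,\,4$
- $E_6$: $\frac43,\,2,\,\frac{10}3,\,6,\,\frac{10}3,\,\frac43$
- $E_7$: $2,\,\frac72,\,6,\,12,\,\frac{15}2,\,4,\,\frac32$
- $E_8$: $4,\,8,\,14,\,30,\,20,\,12,\,6,\,2$

Only twelve nodes have $|\varpi|^2>4$. The index $j$ is a sum of contributions from the simple ideals of $\mathfrak l$.

- For an ideal $A_{m-1}$, the module $\mathbb C^m$ must be irreducible under $\mathfrak s$. If its isospin dimension is $a$, it contributes $m(a^2-1)/6$. The contribution is doubled for a short-root ideal $\tilde A_{m-1}$ of $F_4$.
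- For $D_5$, the vector $\mathbf{10}$ must be a sum of inequivalent orthogonal irreducibles. It contributes $\mathrm{tr}_{\mathbf{10}}T_3^2$.

By (11), $k\ge2$ is possible only for $k=2$ and $j=1$, at nodes 4 and 5 of $E_8$. At node 5 the rules above give $j\ge2$. At node 4, $j=1$ means that $\mathfrak{su}(2)_L$ is the ideal $A_1$. Then $\mathfrak g^{(1)}$ consists of doublets, and $\mathfrak g^{(2)}=[\mathfrak g^{(1)},\mathfrak g^{(1)}]$ contains none. Hence $k=1$ throughout.

**The case $\mathfrak f=\mathfrak{so}(3)$.** The table lists every action of $\mathfrak s$ allowed by these rules and by (11). The column "doublets" gives the family multiplets of the isospin doublets in $\mathfrak g^{(1)}$. A family embedding needs a $3$ in this column.

| Node | Ideals | $\lvert\varpi\rvert^2$ | $\mathfrak g^{(1)}$ | Action on defining modules | $j$ | Doublets | $\sin^2\theta_W$ |
|---|---|---|---|---|---|---|---|
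| $F_4$, 2 | $A_1\tilde A_2$ | 6 | $2\otimes S^23$ | (2,1); (1,3) | 1 | 5+1 | – |
| $F_4$, 3 | $\tilde A_1A_2$ | 12 | $2\otimes3$ | (2,1); (1,3) | 2 | 3 | **1/4** |
| $E_6$, 4 | $A_1A_2A_2$ | 6 | $2\otimes3\otimes3$ | (2,1); (1,3); (1,3) | 1 | 5+3+1 | **1/4** |
| $E_7$, 3 | $A_1A_5$ | 6 | $2\otimes\Lambda^26$ | (2,1); (1,6) | 1 | 9+5+1 | – |
| $E_7$, 4 | $A_1A_2A_3$ | 12 | $2\otimes3\otimes4$ | (2,1); (1,3); (1,4) | 1 | 6+4+2 | – |
| | | | | (1,2); (1,3); (2,2) | 2 | 5+3+3+1 | **1/4** |
| $E_7$, 5 | $A_2A_4$ | 15/2 | | none | | | – |
| $E_8$, 2 | $A_7$ | 8 | | none | | | – |
| $E_8$, 3 | $A_1A_6$ | 14 | $2\otimes\Lambda^27$ | (2,1); (1,7) | 1 | 11+7+3 | **1/8** |
| $E_8$, 4 | $A_1A_2A_4$ | 30 | $2\otimes3\otimes5$ | (2,1); (1,3); (1,5) | 1 | 7+5+3 | **1/16** |
| | | | | (1,2); (3,1); (1,5) | 4 | none | – |
| | | | | (2,1); (3,1); (1,5) | 5 | 5 | – |
| $E_8$, 5 | $A_3A_4$ | 20 | $4\otimes\Lambda^25$ | (2,2); (1,5) | 2 | 8+6+4+2 | – |
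| $E_8$, 6 | $A_2D_5$ | 12 | $3\otimes16$ | (1,3); (2,2)+(1,5)+(1,1) | 1 | 6+4+2 | – |
| | | | | (1,3); (3,1)+(1,7) | 2 | 9+7+5+3 | **1/4** |
| $E_8$, 7 | $A_1E_6$ | 6 | $2\otimes27$ | see below | 1 | no 3 | – |

At node 6 of $E_8$, the spinor $16$ decomposes as $(2,4)+(1,5)+(1,3)$ in the first line and as $(2,7)+(2,1)$ in the second. The only other summand of the vector allowed by $j\le2$ is $(2,4)$. It would leave two singlets, which have a nonzero centraliser.

At node 7 of $E_8$ there are two possibilities.

1. $\mathfrak{su}(2)_L$ is the ideal $A_1$. Then $\mathfrak f$ has zero centraliser in $E_6$. There are three such classes [16,17], namely the principal subalgebras of $F_4$, $C_4$ and $A_5A_1$. They decompose the $27$ as $17+9+1$, $13+9+5$ and $9+7+5+5+1$.
2. $\mathfrak{su}(2)_L$ has index one in $E_6$, so it is a root subalgebra with centraliser $A_5$ [16]. Then $27=(2,6)+(1,15)$, and $\mathfrak f$ is principal in both $A_5$ and the ideal $A_1$. The doublets form $6\otimes2=7+5$.

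Neither possibility contains a triplet.

**The case $\mathfrak f=\mathfrak{su}(3)$.** At the four nodes with $|\varpi|^2=6$, condition (11) forces $j=1$, so any embedding there has $\sin^2\theta_W=1/4$. At node 3 of $F_4$ it forces $j=2$, with the same result.

The other nodes are excluded as follows. Since $\mathfrak{su}(3)$ has no irreducible representation of dimension $2,4,5$ or $7$, an ideal $A_3$, $A_4$ or $A_6$ contributes at least $10$ to $j$. This violates (11). The ideal $A_7$ contributes $0$ or $84$, whereas (11) requires $j=1$. For $D_5$ with $j\le2$, the only available orthogonal irreducibles are $(3,1)$, $(1,1)$ and $(1,8)$, and no sum of distinct ones has dimension $10$. ∎
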